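\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Scattering poles of arbitrary order]{Scattering poles of arbitrary order for convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exterior Dirichlet and Neumann problems in $\R^3$, and Maxwell's equations outside a perfect conductor. It is an old question, raised in connection with the singularity expansion method, whether all scattering poles are of first order, at least for convex obstacles. We answer it in the negative. For each of the three problems and every $n$, there are strictly convex real-analytic obstacles, arbitrarily close to the ball, whose resolvent has a pole of order exactly $n$. More generally, the shape of a cluster of poles and the order of each of them can be prescribed. For the Dirichlet problem, every resonance of the ball off the imaginary axis can be turned into one pole whose order equals its full multiplicity. Finally, a union of four balls can have a purely imaginary pole of order two, and the comparison theorem of Lax and Phillips fails for such obstacles.
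\end{abstract}

\maketitle

\section{Introduction}

This article is about the order of the scattering poles of an obstacle $\cO\subset\R^3$. By an obstacle we mean the closure of a smooth bounded open set such that $\Omega=\R^3\setminus\cO$ is connected. We consider three self-adjoint operators $P$ in $\Omega$:
\begin{itemize}
\item[(D)] $P=-\Delta$, with $u=0$ on $\partial\Omega$;
\item[(N)] $P=-\Delta$, with $\partial_\nu u=0$ on $\partial\Omega$;
\item[(M)] $P=\curl\curl$ on vector fields, with $\nu\times u=0$ on $\partial\Omega$.
\end{itemize}
The resolvent $R(\lambda)=(P-\lambda^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically from $\im\lambda>0$ to $\C\setminus\{0\}$. Its poles in $\im\lambda<0$ are the \emph{resonances}. The \emph{order} of a resonance is its order as a pole of $R$, and should be distinguished from its multiplicity. The resonances of the ball have unbounded multiplicities, but all have order one. A resonance of order $n$ contributes terms $t^{n-1}e^{-i\lambda t}$ to the expansion of scattered waves, see \cite{DZ}.

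In the singularity expansion method of C.~E.~Baum \cite{Ba}, the poles of a bounded perfect conductor are expected, and usually assumed, to be of first order. Whether this holds for the exterior Dirichlet and Neumann problems is among the open problems of A.~G.~Ramm \cite{Ra}. Resonances are simple for generic potentials by F.~Klopp and M.~Zworski \cite{KZ}, and for generic obstacles by H.~Xiong \cite{Xi}. Poles of higher order are known for potentials \cite{Sj,HJM} and for arrays of resonators with gain and loss \cite{ADHLY}. They have also been found, by perturbative and numerical computations, for deformed dielectric discs \cite{KW}. We know of no earlier proof that they occur for an impenetrable obstacle in free space, where the shape is the only parameter.

Theorems \ref{th1} and \ref{th2} show that poles of every order occur for convex obstacles close to the ball. Near a resonance of the ball, we reduce the problem to a finite matrix built from Toeplitz-type operators on a space of spherical harmonics. We then show that real deformations of the boundary produce arbitrary \emph{complex} symmetric matrices, up to a scalar. For (N) and (M) this happens at first order in the deformation. For (D) the first variation is a multiple of a real symmetric matrix (see P.~Hintz and M.~Zworski \cite{HZ}), and we use the second-order effect of a finely corrugated boundary. An approximate degeneracy is made exact by transversality, as in the work of Y.~Colin de Verdi\`ere \cite{CdV} on eigenvalue multiplicities. Theorem \ref{th3} concerns the purely imaginary resonances studied by P.~D.~Lax and R.~S.~Phillips \cite{LP}, for which a different mechanism is needed.

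We write $x=e^t\omega$ with $\omega\in\Sp$. From now on $\Delta$ and $\nabla$ act on $\Sp$. Let $\cH_k$ be the space of spherical harmonics of degree $k$, and $\Pi_k$ the orthogonal projection onto it. A \emph{spherical polynomial} is a finite sum of spherical harmonics. For a real spherical polynomial $\rho$, set
\begin{equation}
\cO_\rho:=\{r\omega:\ 0\le r\le e^{\rho(\omega)},\ \omega\in\Sp\}.
\end{equation}
This obstacle is real-analytic, and it is strictly convex if $\rho$ is small in $C^2$. If $F$ is a finite-dimensional space with a real orthonormal basis, $\Sym_\R(F)$ and $\Sym_\C(F)$ denote the operators whose matrix in that basis is real symmetric, respectively complex symmetric.

The results are stated in Section 2. Section 3 contains the facts we need on layer potentials and on the ball, and the reduction to a finite matrix. The Dirichlet problem is treated in Section 4, the Neumann and Maxwell problems in Section 5, and the imaginary resonances in Section 6. Section 7 is an appendix on holomorphic matrix functions.

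\section{Statement of the main results}

Fix distinct complex numbers $z_1,\dots,z_q$ and positive integers $n_1,\dots,n_q$, and let $n=n_1+\dots+n_q$.

\begin{theo}[Prescribed poles]\label{th1}
Consider any one of the problems \textup{(D)}, \textup{(N)}, \textup{(M)}. There exist a resonance $\lambda_0$ of the unit ball, a number $c\in\C$, and real spherical polynomials $\rho_\varepsilon$ of bounded degree, with $\rho_\varepsilon\to0$ as $\varepsilon\searrow0$, such that for all small $\varepsilon>0$ and $1\le\alpha\le q$ the point
\begin{equation}\label{cluster}
\lambda_0\exp\big(\varepsilon(c+z_\alpha)\big)
\end{equation}
is a resonance of $\cO_{\rho_\varepsilon}$ of order exactly $n_\alpha$. In particular, strictly convex real-analytic obstacles can have resonances of any order.
\end{theo}

For the Dirichlet problem we can say more. Let $h_k$ be the spherical Hankel function of the first kind.

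\begin{theo}[Maximal order]\label{th2}
For the problem \textup{(D)}, let $\lambda_0$ be any zero of $h_\ell$ with $\re\lambda_0\ne0$, and suppose that $n=2\ell+1$. Then the conclusion of Theorem \ref{th1} holds with this $\lambda_0$. Moreover, the points \eqref{cluster} are the only resonances in a neighbourhood of $\lambda_0$ independent of $\varepsilon$.
\end{theo}

\begin{rem}
Such zeros exist for every $\ell\ge2$. The order $2\ell+1$, obtained for $q=1$, is the largest that a small deformation can produce near $\lambda_0$. For instance, the resonance $(\sqrt3-3i)/2$ of the unit ball can be turned into a pole of order five. Our obstacles depend on $n$; we do not construct a single obstacle with poles of unbounded order.
\end{rem}

For the problem (D), write the purely imaginary resonances as $-is_k(\cO)$, with $0<s_1\le s_2\le\cdots$, each repeated according to the number of independent resonant states. Lax and Phillips \cite{LP} proved that $s_k(\cO)\ge s_k(\cO')$ if $\cO\subset\cO'$ are star-shaped. Our last result shows that a geometric assumption is needed here.

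\begin{theo}[Imaginary resonances]\label{th3}
Consider the problem \textup{(D)} for unions of four disjoint closed balls of equal radius.

\textup{(i)} There is such an obstacle with a purely imaginary resonance of order two.

\textup{(ii)} There are two such obstacles $\cO\subset\cO'$ with $s_4(\cO)<s_4(\cO')$.
\end{theo}

\section{Definitions and auxiliary results}

\subsection{Layer potentials}

Let $B$ be the boundary operator of the problem. Let $\cS(\lambda)$ be, respectively, the single layer, double layer or electric potential associated with $e^{i\lambda|x|}/4\pi|x|$. Put $\sS(\lambda):=B\cS(\lambda)$. It is a holomorphic family of Fredholm operators of index zero from $X$ to $Z$, where $(X,Z)$ is, respectively, the pair of boundary spaces
\[
(H^{-1/2},H^{1/2}),\qquad (H^{1/2},H^{-1/2}),\qquad \big(H^{-1/2}(\dv),H^{-1/2}(\curl)\big).
\]
We refer to \cite{Ne} for these facts, the jump relations, and the representation formulas of Green and Stratton--Chu.

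\begin{lem}\label{lem-layer}
In $\im\lambda<0$, the families $R(\lambda)$ and $\sS(\lambda)^{-1}$ have the same poles, with the same orders.
\end{lem}

\begin{proof}
The formulas below hold for $\im\lambda>0$, and hence by continuation. If $R_0$ is the free resolvent, then $R=R_0-\cS\sS^{-1}BR_0$ in $\Omega$. So the order of $R$ is at most that of $\sS^{-1}$.

Conversely, $\sS(\lambda)^{-1}v$ is the jump of the complementary Cauchy datum between the interior and exterior solutions with boundary datum $v$. The interior solution is holomorphic for $\lambda^2\notin[0,\infty)$. The exterior one is $\tilde v-R(\lambda)(P-\lambda^2)\tilde v$, where $P$ acts as a differential expression and $\tilde v$ is the exterior solution for $\lambda=i$, cut off outside a large ball. This gives the reverse inequality.
\end{proof}

For $\cO_\rho$ we transport the boundary spaces to $\Sp$ by $\iota_\rho(\omega)=e^{\rho(\omega)}\omega$. Regarding vector fields as $1$-forms, we may take respectively
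\begin{equation}\label{Brho}
B_\rho u=u|_{t=\rho},\qquad B_\rho u=(\partial_tu-\nabla\rho\cdot\nabla u)|_{t=\rho},\qquad B_\rho u=\iota_\rho^*u.
\end{equation}
In the case (M), densities are transported by the Piola transform. The function $\rho$ will always range over a fixed finite-dimensional space. Then $\sS_\rho(\lambda):X\to Z$ is norm continuous in $(\lambda,\rho)$. Indeed, the scalar single layer operator is a pseudodifferential operator of order $-1$ on $\Sp$ which depends smoothly on these parameters. The other two are obtained from it by composition with surface derivatives and smooth multipliers (see also \cite{CL}).

\subsection{The ball}

For $Y\in\cH_k$, set $\phi(t)=h_k(\lambda e^t)$. Then
\begin{equation}\label{ode}
\phi''+\phi'+\big(\lambda^2e^{2t}-k(k+1)\big)\phi=0.
\end{equation}
The \emph{outgoing spherical waves} are the functions $\phi Y$ for (D) and (N). For (M) they are the forms
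\begin{equation}\label{waves}
k(k+1)\phi Y\,dt+(\phi+\phi')\,dY\quad\text{(TM)},\qquad \lambda e^t\phi\;{*dY}\quad\text{(TE)},\qquad k\ge1,
\end{equation}
where $*$ is the Hodge star of $\Sp$. In all cases, replacing $\lambda$ by $\lambda e^\zeta$ amounts to replacing $t$ by $t+\zeta$.

The \emph{boundary functions} of the problem are the $h_k(\lambda)$ for (D), and the $\lambda h_k'(\lambda)$ for (N). For (M) they are the $h_k+\lambda h_k'$ and the $h_k$, $k\ge1$, which correspond to TM and TE waves. The operator $\sS_0(\lambda)$ is diagonal in (vector) spherical harmonics. Up to non-zero factors, each diagonal entry is a boundary function multiplied by the same expression with the Bessel function $j_k$ in place of $h_k$. This second factor has only real zeros, since they come from eigenvalues of the interior problem. The zeros of the boundary functions lie in $\im\lambda<0$ and are the resonances of the ball.

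We let $b_\ell$ be $h_\ell$ for (D), $\lambda h_\ell'$ for (N), and $h_\ell+\lambda h_\ell'$ for (M).

\begin{lem}\label{lem-ball}
\textup{(i)} For $\ell\ge2$, the function $b_\ell$ has a zero $\lambda_0$ with $\lambda_0^2\notin\R$.

\textup{(ii)} Two different boundary functions of the same problem have no common zero.
\end{lem}

\begin{proof}
(i) We have $\lambda^{\ell+1}b_\ell=e^{i\lambda}p(\lambda)$, where $p$ is a non-constant polynomial and $p(0)\ne0$. Since $h_\ell=j_\ell+iy_\ell$, this function is even up to $O(\lambda^{2\ell+1})$ at $0$. So $\log p$ has no cubic Taylor term, that is, the roots of $p$ satisfy $\sum\lambda_\alpha^{-3}=0$. Hence they cannot all lie on the negative imaginary axis.

(ii) Let $\im\lambda<0$, so that $\im(1/\lambda)>0$. We use the relations
\begin{equation}\label{rec}
\lambda h_k'=kh_k-\lambda h_{k+1}=\lambda h_{k-1}-(k+1)h_k.
\end{equation}
The functions $h_k$ and $h_k'$ have no common zero, and so neither do $h_k$ and $h_{k+1}$. The numbers $w_k=\im(h_{k+1}\overline{h_k})$ satisfy
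\[
w_k-w_{k-1}=(2k+1)\im(1/\lambda)|h_k|^2\ge0.
\]
If $h_k=0$, then $w_{k-1}=w_k=0$. If $\lambda h_k'+\gamma h_k=0$ with $\gamma\in\{0,1\}$, then $h_{k+1}=(k+\gamma)h_k/\lambda$ and $h_{k-1}=(k+1-\gamma)h_k/\lambda$. Thus $w_k\ge0$, and $w_{k-1}<0$ if $k\ge1$.

Suppose that boundary functions of indices $m<k$ vanish at $\lambda$. Then $0\le w_m\le w_{k-1}\le0$. This forces $h_k=0$, which excludes (N). If $m<k-1$, we also get $h_{k-1}=0$, which is impossible. If $m=k-1$, then either $h_m=0$, or $h_k=(m+1)h_m/\lambda$ and again $h_m=0$. This is also impossible.
\end{proof}

\subsection{Reduction to a finite matrix}

Fix $\ell$ and a zero $\lambda_0$ of $b_\ell$ with $\lambda_0^2\notin\R$. Write $\cH=\cH_\ell$, $\Pi=\Pi_\ell$ and $\phi_k(t)=h_k(\lambda_0e^t)$. For a function or measure $g$ on $\Sp$, define the Toeplitz-type operator
\[
T(g):=\Pi g\Pi\in\Sym_\C(\cH).
\]
For $Y\in\cH$, let $U[Y]$ be the corresponding outgoing wave, of type TM in the case (M). Let $Z_0\subset Z$ be $\cH$ for (D) and (N). For (M) let $Z_0=d\cH$, which we identify with $\cH$ through $d$.

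\begin{prop}\label{prop-red}
For $(\lambda,\rho)$ near $(\lambda_0,0)$ there is a matrix $E(\lambda,\rho):\cH\to Z_0$, continuous in $(\lambda,\rho)$ and holomorphic in $\lambda$, with the following properties.

\textup{(i)} Near $\lambda_0$, the resolvent of $\cO_\rho$ and $E(\cdot,\rho)^{-1}$ have the same poles, with the same orders.

\textup{(ii)} Let $u$ be the sum of $U[Y]$ and of finitely many outgoing waves of other degrees or types. If $B_\rho u=v+r$ with $v\in Z_0$, then $\|E(\lambda,\rho)Y-v\|\le C\|r\|_Z$, with a uniform constant $C$. In particular $E(\lambda,0)=b_\ell(\lambda)I$.
\end{prop}

\begin{proof}
We use a Grushin problem, see \cite{SZ}. For $|x|>2$, the potential $\cS(\lambda)\varphi$ is a series of outgoing waves. Let $A\varphi\in\cH$ be such that $U[A\varphi]$ is its term of degree $\ell$ and of our type. By the addition theorem, $A$ is given by pairing with smooth functions which depend smoothly on $\rho$ and holomorphically on $\lambda$. Consider
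\[
\mathcal P(\lambda,\rho):X\oplus Z_0\to Z\oplus\cH,\qquad(\varphi,v)\mapsto\big(\sS_\rho(\lambda)\varphi-v,\ A\varphi\big).
\]
By Lemma \ref{lem-ball}(ii), $Z_0$ is a complement of the range of $\sS_0(\lambda_0)$, and $A$ maps the kernel of $\sS_0(\lambda_0)$ bijectively onto $\cH$. So $\mathcal P$ is invertible at $(\lambda_0,0)$, and has a uniformly bounded inverse nearby. Write
\[
\mathcal P^{-1}=\begin{pmatrix}G&G_+\\G_-&E\end{pmatrix}.
\]
Then $\sS^{-1}=G-G_+E^{-1}G_-$ and $E^{-1}=A\sS^{-1}|_{Z_0}$. With Lemma \ref{lem-layer}, this gives (i).

For (ii), extend $u$ to $\cO_\rho$ by the interior solution with the same boundary datum. The representation formula holds for finite sums of outgoing waves when $\im\lambda>0$, and hence for all $\lambda\neq0$. Together with the interior formula, it shows that $u=\cS(\lambda)\varphi$ for some $\varphi\in X$. Thus $\mathcal P(\varphi,v)=(r,Y)$, and $v=EY+G_-r$.
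\end{proof}

In Sections 4 and 5, $J$ is a complex symmetric matrix similar to the companion matrix of
\begin{equation}\label{p0}
p_0(z)=\prod_{\alpha=1}^q(z-z_\alpha)^{n_\alpha}.
\end{equation}
It exists because every complex square matrix is similar to a symmetric one \cite[\S4.4]{HJ}.

\section{Resonances near the ball for the Dirichlet problem}

\subsection{The effective matrix}

For $k\ne\ell$, put $\nu_k=\phi_k'(0)/\phi_k(0)$, which is defined by Lemma \ref{lem-ball}(ii). Let $N=\sum_{k\ne\ell}\nu_k\Pi_k$. Since $h_k(\lambda_0)\sim-i(2k-1)!!\,\lambda_0^{-k-1}$ as $k\to\infty$, formula \eqref{rec} gives
\begin{equation}\label{nu}
\im\nu_k=\im\frac{\lambda_0h_{k-1}(\lambda_0)}{h_k(\lambda_0)}=\frac{\im\lambda_0^2+o(1)}{2k}.
\end{equation}
Let $f$ be a real spherical polynomial all of whose harmonics have degree greater than $2\ell$. Then $T(f)=0$, and we set
\[
Q(f):=\Pi f\big(N+\tfrac12\big)f\,\Pi\in\Sym_\C(\cH).
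\]

\begin{prop}\label{prop-D}
Let $f$ be as above, let $g$ be a real spherical polynomial, and let $\kappa=\phi_\ell'(0)\neq0$. Then
\[
E\big(\lambda_0e^{\varepsilon z},\ \varepsilon^{1/2}f+\varepsilon g\big)=\kappa\varepsilon\big(z+T(g)-Q(f)\big)+O(\varepsilon^{3/2}),
\]
uniformly for $z$, $f$, $g$ in bounded subsets of finite-dimensional spaces.
\end{prop}

\begin{proof}
For a spherical polynomial $v$ with $\Pi v=0$, let
\[
W[v]=\sum_{k\ne\ell}\frac{\phi_k(t+\varepsilon z)}{\phi_k(0)}\,\Pi_kv.
\]
On the boundary, $t+\varepsilon z=\varepsilon^{1/2}f+\varepsilon(g+z)$. By \eqref{ode}, $\phi_\ell(t)=\kappa(t-t^2/2)+O(t^3)$. Therefore, in every $C^m$ norm,
\begin{align*}
B_\rho U[Y]&=\kappa\big(\varepsilon^{1/2}f+\varepsilon(g+z-f^2/2)\big)Y+O(\varepsilon^{3/2}),\\
B_\rho W[v]&=v+\varepsilon^{1/2}fNv+O(\varepsilon).
\end{align*}
Put $w=(g+z-f^2/2)Y-fN(fY)$ and
\[
u=U[Y]-\kappa\varepsilon^{1/2}W[fY]-\kappa\varepsilon W[w-\Pi w].
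\]
Then $B_\rho u=\kappa\varepsilon\Pi w+O(\varepsilon^{3/2})$, and we apply Proposition \ref{prop-red}(ii).
\end{proof}

We now determine the range of $(f,g)\mapsto Q(f)-T(g)$. For $e\in\Sp$, let $T_e=T(m_e)$, where $m_e$ is the uniform probability measure on the great circle orthogonal to $e$.

\begin{lem}\label{lem-T}
\textup{(i)} The map $T$ sends the real spherical polynomials of degree at most $2\ell$ onto $\Sym_\R(\cH)$.

\textup{(ii)} The identity is an interior point, in $\Sym_\R(\cH)$, of the convex cone generated by finitely many of the $T_e$.
\end{lem}

\begin{proof}
(i) This is classical, see \cite{CdV}. The map $T$ is $SO(3)$-equivariant, and $\Sym_\C(\cH)\simeq\bigoplus_{k=0}^\ell\cH_{2k}$ is a sum of distinct irreducible representations. So it suffices to see that $T$ does not vanish on $\cH_{2k}$ for $k\le\ell$. The matrix element of $(\omega_1+i\omega_2)^{2k}$ between the harmonics of orders $-k$ and $k$ is a non-zero multiple of $\int_0^\pi\sin^{2k+1}\vartheta\,P_\ell^k(\cos\vartheta)^2\,d\vartheta>0$.

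(ii) It suffices to consider the cone generated by all the $T_e$. If $I$ is not interior to it, there is a non-zero $M\in\Sym_\R(\cH)$ with $\tr M\le0$ and $\tr(MT_e)\ge0$ for all $e$. The average of $T_e$ over $e$ is $I/4\pi$, so $\tr(MT_e)=0$ for all $e$. Let $M(\omega,\omega')$ be the integral kernel of $M$. The even function $M(\omega,\omega)$ then has zero integral over every great circle, and so it vanishes by Funk's theorem. Hence $\tr(MT(g))=0$ for all $g$, and (i) gives $M=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem-Q}
There exist $c\in\C$, a neighbourhood $\mathcal U$ of $J$ in $\Sym_\C(\cH)$, and continuous maps $M\mapsto f_M$, $M\mapsto g_M$ on $\mathcal U$ such that
\[
Q(f_M)-T(g_M)=M+cI.
\]
Here $f_M$ and $g_M$ are real spherical polynomials of bounded degree, and all harmonics of $f_M$ have degree greater than $2\ell$.
\end{lem}

\begin{proof}
Let $f_{L,e}\in\cH_L$ be the function $\re(\omega_1+i\omega_2)^L$, normalized in $L^2$ and rotated so that its axis is $e$. As $L\to\infty$, $f_{L,e}^2\,d\omega$ converges weakly to $m_e$. For $f=f_{L,e}$, the space $f\cH$ only involves degrees $k$ with $|k-L|\le\ell$. Hence
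\[
\im Q(f)=\sum_{|k-L|\le\ell}\im\nu_k\;\Pi f\Pi_kf\Pi .
\]
The matrices $\Pi f\Pi_kf\Pi$ are real and non-negative, and their sum $T(f^2)$ tends to $T_e$. By \eqref{nu}, and since $\im\lambda_0^2\ne0$,
\[
\frac{2L}{\im\lambda_0^2}\,\im Q(f_{L,e})\longrightarrow T_e .
\]
The property in Lemma \ref{lem-T}(ii) survives small perturbations of the generators. So we can choose $f_j=f_{L_j,e_j}$, $1\le j\le m$, such that $(\im\lambda_0^2)I$ is interior to the cone $\mathcal C$ generated by the $\im Q(f_j)$. We take $L_1>2\ell$ and $L_{j+1}>L_j+2\ell$. The spaces $f_j\cH$ then involve disjoint sets of degrees, and therefore
\[
Q\Big(\sum_j\sqrt{\tau_j}\,f_j\Big)=\sum_j\tau_jQ(f_j),\qquad\tau_j>0 .
\]
The $\im Q(f_j)$ span $\Sym_\R(\cH)$. With Lemma \ref{lem-T}(i), this shows that the real-linear map $(\tau,g)\mapsto\sum\tau_jQ(f_j)-T(g)$ is onto $\Sym_\C(\cH)$.

Take $c=iK\im\lambda_0^2$ with $K>0$ large. Then $\im(J+cI)$ is interior to $\mathcal C$, so $J+cI$ has a preimage with all $\tau_j>0$. An affine right inverse through this preimage keeps all $\tau_j$ positive on a neighbourhood, and gives $f_M$ and $g_M$.
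\end{proof}

\subsection{Proof of Theorem \ref{th2}}

By Proposition \ref{prop-D} and Lemma \ref{lem-Q},
\[
E_\varepsilon(z,M):=\frac1{\kappa\varepsilon}\,E\big(\lambda_0e^{\varepsilon(c+z)},\ \varepsilon^{1/2}f_M+\varepsilon g_M\big)=z-M+O(\varepsilon^{1/2}),
\]
uniformly for bounded $z$ and for $M$ near $J$. Lemma \ref{lem-app} in the Appendix gives $M=M_\varepsilon$ such that $E_\varepsilon(\cdot,M)^{-1}$ has a pole of order exactly $n_\alpha$ at each $z_\alpha$. Put $\rho_\varepsilon=\varepsilon^{1/2}f_M+\varepsilon g_M$. By Proposition \ref{prop-red}(i), the points \eqref{cluster} are resonances of the stated orders.

Finally, $\det E(\lambda,0)=h_\ell(\lambda)^{2\ell+1}$. By Rouch\'e's theorem, $\det E(\cdot,\rho_\varepsilon)$ has exactly $2\ell+1$ zeros in a small fixed disc around $\lambda_0$, and we have found all of them. \qed

\medskip
Theorem \ref{th1} for (D) follows. Choose $\ell\ge2$ with $2\ell+1\ge n$, add $2\ell+1-n$ further points $z_\alpha$ with $n_\alpha=1$, and take $\lambda_0$ from Lemma \ref{lem-ball}(i).

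\section{Resonances near the ball for the Neumann and Maxwell problems}

\subsection{The effective matrix}

Let $\mu=\ell(\ell+1)$ and $\kappa=(\mu-\lambda_0^2)\phi_\ell(0)\ne0$. Put
\[
\beta=\frac1{2(\mu-\lambda_0^2)}\quad\text{for (N)},\qquad\beta=-\frac{\lambda_0^2}{2\mu(\mu-\lambda_0^2)}\quad\text{for (M)}.
\]
In both cases $\beta\notin\R$, because $\lambda_0^2\notin\R$. Define $T_\beta(g):=T(g+\beta\Delta g)$.

\begin{prop}\label{prop-NM}
We have $E(\lambda_0e^\zeta,\rho)=\kappa\big(\zeta+T_\beta(\rho)\big)+O\big((|\zeta|+\|\rho\|)^2\big)$.
\end{prop}

\begin{proof}
Let $\eta=\rho+\zeta$. Then $B_\rho U[Y]=\phi_\ell(0)w+O(\|\eta\|^2)$, where $w$ is linear in $\eta$. By \eqref{Brho}, \eqref{ode} and \eqref{waves},
\[
w=(\mu-\lambda_0^2)\eta Y-\nabla\eta\cdot\nabla Y\quad\text{for (N)},\qquad
w=\mu Y\,d\eta+(\mu-\lambda_0^2)\eta\,dY\quad\text{for (M)}.
\]
By Lemma \ref{lem-ball}(ii), the finitely many components of $w$ outside $Z_0$ can be cancelled by adding other outgoing waves of size $O(\|\eta\|)$. This changes the boundary datum by a further $O(\|\eta\|^2)$ only. By Proposition \ref{prop-red}(ii), it remains to compute the $Z_0$-component of $w$.

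For $Y'\in\cH$ we have $\nabla Y\cdot\nabla Y'=(\mu+\frac12\Delta)(YY')$. Integrating by parts on $\Sp$, we get for (N)
\[
\int wY'=(\mu-\lambda_0^2)\int\eta YY'+\frac12\int(\Delta\eta)YY',
\]
and for (M)
\[
\frac1\mu\int w\cdot dY'=\frac1\mu\int\eta\big(\mu^2YY'-\lambda_0^2\nabla Y\cdot\nabla Y'\big)
=(\mu-\lambda_0^2)\int\eta YY'-\frac{\lambda_0^2}{2\mu}\int(\Delta\eta)YY'.
\]
In both cases the component is $(\mu-\lambda_0^2)T_\beta(\eta)Y$.
\end{proof}

For real $g$, the map $T_\beta$ is not onto $\Sym_\C(\cH)$. It becomes onto after compression to a suitable subspace, and this subspace can be split off from the rest of $\cH$.

\begin{lem}\label{lem-F}
Let $n$ and $\ell$ be even, with $\ell>5^{n/2}$, and let $\beta\notin\R$. There is a subspace $F\subset\cH$ of dimension $n$, spanned by real harmonics, such that:

\textup{(i)} the compression $g\mapsto T_\beta(g)_F$ maps the real spherical polynomials of degree at most $2\ell$ onto $\Sym_\C(F)$;

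\textup{(ii)} for some real spherical polynomial $g_0$, $T_\beta(g_0)$ is zero on $F$ and maps $F^\perp$ bijectively onto itself.
\end{lem}

\begin{proof}
Let $Y_m=P_\ell^{|m|}(\cos\vartheta)e^{im\varphi}$ and $\mathcal M=\{5,5^2,\dots,5^{n/2}\}$. Let $F$ be spanned by the $Y_m$ with $|m|\in\mathcal M$.

(i) Consider the products $w=Y_mY_{m'}$, over unordered pairs with $|m|,|m'|\in\mathcal M$. We claim that all the functions $w$ and $\Delta w$ together are linearly independent. It suffices to check this for each azimuthal frequency $m+m'$.

A non-zero value of $m+m'$ determines the pair, because expansions in base $5$ with digits in $\{-2,\dots,2\}$ are unique. As $\ell-m$ and $\ell-m'$ are odd, $w$ vanishes to order exactly two along the equator. So $w=0\ne\Delta w$ there, and these two functions are independent. For $m+m'=0$, the functions $|Y_m|^2$ and $\Delta|Y_m|^2$, $m\in\mathcal M$, vanish at the north pole to the exact orders $2m$ and $2m-2$. These orders are all distinct, which proves the claim.

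It follows that $g\mapsto(T(g)_F,T(\Delta g)_F)$ maps real $g$ onto $\Sym_\R(F)\times\Sym_\R(F)$. Since $\beta\notin\R$, we obtain (i).

(ii) If $g_0$ is real and depends only on $\vartheta$, then $T_\beta(g_0)$ is diagonal in the basis $Y_k$. Its entry at $Y_{\pm k}$ vanishes if and only if $g_0$ is orthogonal to both $|Y_k|^2$ and $\Delta|Y_k|^2$. Let $\mathcal W$ be the span of these functions for $k\in\mathcal M$. A non-zero element of $\mathcal W$ vanishes at the pole to order $2m$ or $2m-2$, for some $m\in\mathcal M$.

Let $0\le k\le\ell$ with $k\notin\mathcal M$. If $k+1\notin\mathcal M$, then $|Y_k|^2\notin\mathcal W$. If $k+1=m\in\mathcal M$, then $\Delta|Y_k|^2$ vanishes to order exactly $2m-4$, so it is not in $\mathcal W$. Hence a generic zonal $g_0\perp\mathcal W$ of degree at most $2\ell$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{th1} for (N) and (M)}

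Adding one simple point $z_\alpha$ if necessary, we may assume that $n$ is even. Take $\ell$ as in Lemma \ref{lem-F} and $\lambda_0$ from Lemma \ref{lem-ball}(i). By Lemma \ref{lem-F}(i), there is a real-linear map $M\mapsto g_M$ on $\Sym_\C(F)$ with $T_\beta(g_M)_F=-M$. Proposition \ref{prop-NM} gives
\[
\kappa^{-1}E\big(\lambda_0e^{\varepsilon z},\ \varepsilon^{2/3}g_0+\varepsilon g_M\big)=\varepsilon^{2/3}T_\beta(g_0)+\varepsilon\big(z+T_\beta(g_M)\big)+O(\varepsilon^{4/3}),
\]
uniformly for bounded $z$ and $M$. In the decomposition $\cH=F\oplus F^\perp$, the block on $F^\perp$ has an inverse of size $O(\varepsilon^{-2/3})$, and the off-diagonal blocks are $O(\varepsilon)$. So the Schur complement on $F$ equals $\varepsilon E_\varepsilon(z,M)$, where
\[
E_\varepsilon(z,M)=z-M+O(\varepsilon^{1/3}).
\]
Its inverse has the same poles as the inverse of the full matrix, with the same orders. We conclude by Lemma \ref{lem-app} and Proposition \ref{prop-red}(i), with $c=0$ and $\rho_\varepsilon=\varepsilon^{2/3}g_0+\varepsilon g_{M_\varepsilon}$. \qed

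\section{Imaginary resonances of four balls}

\subsection{Reduction to scalar functions}

Let $\delta>0$ be small and $\theta\in[\frac14,\frac12]$. Define $\tau$ and $a$ by
\[
e^{\tau\delta}=2(1+\delta),\qquad a=\frac{e^{-\tau}}{2\delta\theta}.
\]
Thus $\tau\sim\delta^{-1}\log2$, and $a\tau^2\to0$ as $\delta\to0$.

Let $\Gamma=\{1,r_1,r_2,r_3\}$ be the group of half-turns about the coordinate axes. Choose $p=(p_1,p_2,p_2)$ with $|p-r_1p|=1+\delta$ and $|p-r_2p|=|p-r_3p|=1$. Let $\cO(\theta)$ be the union of the closed balls of radius $a$ centred at the four points of $\Gamma p$. It grows when $\theta$ decreases. We write $\lambda=-is$ and $s=\tau+\sigma$. For a character $\chi$ of $\Gamma$, put $\chi_j=\chi(r_j)$.

\begin{prop}\label{prop-four}
For small $\delta$ there are four functions $F_\chi(s,\theta)$, holomorphic in the region $-1<\re s<\tau+2$, $|\im s|<1$, real for real $s$ and continuous in $\theta$, such that
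\begin{equation}\label{Fchi}
F_\chi=1+\frac1{\delta\theta}\Big(\chi_1e^{(1+\delta)\sigma}+\frac{\chi_2+\chi_3}2\,e^\sigma\Big)+O(a\tau^2)
\end{equation}
uniformly. For $0<s\le\tau+1$, the number of independent resonant states of $\cO(\theta)$ at $-is$ is the number of characters with $F_\chi(s,\theta)=0$. The order of the resonance is the largest order of vanishing of the $F_\chi$ at $s$.
\end{prop}

\begin{proof}
The single layer operator, with kernel $e^{s|x-y|}/4\pi|x-y|$, commutes with $\Gamma$. A density of type $\chi$ is determined by its restriction to the sphere $p+a\Sp$, which we write as a density with respect to $d\omega$. On such densities, $a\sS$ is an operator $H^{-1/2}(\Sp)\to H^{1/2}(\Sp)$.

The sphere itself contributes $\sS^0+O(a\tau)$, where $\sS^0=\sum_k(2k+1)^{-1}\Pi_k$. Consider a sphere whose centre is at distance $d\in\{1,1+\delta\}$ from $p$. It contributes a smooth kernel which differs from the constant $ae^{sd}/4\pi d$ by $O(a\tau^2)$ in $C^2$. Indeed, $|ae^{sd}|=O(\tau)$ and the relative variation of the kernel is $O(a\tau)$. Now
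\[
\frac{ae^{s(1+\delta)}}{1+\delta}=\frac{e^{(1+\delta)\sigma}}{\delta\theta},\qquad ae^s=\frac{e^\sigma}{2\delta\theta}.
\]
So the operator is $\sS^0+m_\chi\Pi_0+O(a\tau^2)$, where $m_\chi$ is the middle term in \eqref{Fchi}. Its block on the functions of mean zero is uniformly invertible. We let $F_\chi$ be the Schur complement on the constants, and apply Lemma \ref{lem-layer}.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

By Cauchy's estimates, \eqref{Fchi} can be differentiated on $0\le s\le\tau+1$. We locate the zeros on this interval for small $\delta$.

For the trivial character, $F_\chi>0$.

For $(\chi_1,\chi_2,\chi_3)=(-1,1,-1)$ and $(-1,-1,1)$, we have $F_\chi=1-e^{(1+\delta)\sigma}/(\delta\theta)+o(1)$. This function changes sign, and its derivative at any zero is $-1+o(1)$. So it has exactly one zero, located at $\sigma=\log\delta+O(1)$.

For the remaining character $(1,-1,-1)$, the function is
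\[
F=1+\frac{e^\sigma}\theta\cdot\frac{e^{\delta\sigma}-1}\delta+o(1).
\]
As $\delta\to0$, it converges to $1+\theta^{-1}\sigma e^\sigma$ with all derivatives, locally uniformly in $\sigma$. Moreover $F\ge1-\theta^{-1}|\sigma|e^\sigma+o(1)>0$ for $\sigma\le-4$. The function $\sigma e^\sigma$ decreases for $\sigma<-1$, increases for $\sigma>-1$, and has a non-degenerate minimum $-1/e$ at $\sigma=-1$.

(i) On $[-\frac32,-\frac12]$, $F$ has positive second derivative and an interior minimum, for all $\theta$. The minimum value is continuous in $\theta$. It is negative for $\theta=\frac14$ and positive for $\theta=\frac12$. So for some $\theta$, $F$ has a zero of order exactly two. The other three functions do not vanish there, and Proposition \ref{prop-four} gives a resonance of order two.

(ii) For $\theta\in\{\frac14,\frac13\}$ we have $\theta<1/e$. So $F$ has exactly two zeros, and they converge to the solutions $\sigma_-(\theta)<-1<\sigma_+(\theta)<0$ of $\sigma e^\sigma=-\theta$. There are thus exactly four imaginary resonances with $s\le\tau+1$, and
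\[
s_4(\cO(\theta))=\tau+\sigma_+(\theta)+o(1).
\]
Since $\sigma_+(\frac13)<\sigma_+(\frac14)$, the obstacles $\cO=\cO(\frac13)$ and $\cO'=\cO(\frac14)$ have the required property. \qed

\section{Appendix}

This appendix contains the lemma which turns an approximate Jordan block into an exact one. Recall that an $n\times n$ matrix $M$ is similar to a companion matrix if and only if $I,M,\dots,M^{n-1}$ are linearly independent. This is an open condition, and it is equivalent to $\operatorname{rank}(z-M)\ge n-1$ for all $z\in\C$.

\begin{lem}\label{lem-app}
Let $J\in\Sym_\C(\C^n)$ be similar to the companion matrix of the polynomial \eqref{p0}. Let $\mathcal U$ be a neighbourhood of $J$ in $\Sym_\C(\C^n)$, and $D$ an open disc containing the $z_\alpha$. Suppose that the $n\times n$ matrices $E_\varepsilon(z,M)$ are continuous on $D\times\mathcal U$, holomorphic in $z$, and converge uniformly to $z-M$ as $\varepsilon\searrow0$. Then for all small $\varepsilon$ there is $M_\varepsilon$, in a fixed compact subset of $\mathcal U$, such that $E_\varepsilon(\cdot,M_\varepsilon)^{-1}$ has a pole of order exactly $n_\alpha$ at each $z_\alpha$.
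\end{lem}

\begin{proof}
The differential of $M\mapsto\tr M^k$ at $J$ is $k\tr(J^{k-1}\,\cdot\,)$. The symmetric matrices $I,J,\dots,J^{n-1}$ are independent, and the trace form is non-degenerate on $\Sym_\C(\C^n)$. So the map sending a symmetric matrix to its characteristic polynomial is a submersion at $J$.

Choose a continuous local section $p\mapsto M(p)\in\mathcal U$ with $M(p_0)=J$, defined on a closed ball $\mathcal B$ of monic polynomials centred at $p_0$. We take $\mathcal B$ so small that every $M(p)$ is similar to a companion matrix, and that the roots of every $p\in\mathcal B$ lie in the interior of a fixed closed disc $D'\subset D$.

By compactness, for small $\varepsilon$ the matrix $E_\varepsilon(z,M(p))$ has rank at least $n-1$ on $D'\times\mathcal B$. By Rouch\'e's theorem, its determinant has exactly $n$ zeros in $D'$. Let $\Phi_\varepsilon(p)$ be the monic polynomial with these zeros. Their power sums are contour integrals over $\partial D'$, so $\Phi_\varepsilon$ is continuous and $\Phi_\varepsilon(p)\to p$ uniformly.

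The map $p\mapsto p_0+p-\Phi_\varepsilon(p)$ therefore sends $\mathcal B$ into itself. By Brouwer's theorem, there is $p$ with $\Phi_\varepsilon(p)=p_0$. Put $M_\varepsilon=M(p)$. At $z_\alpha$, the determinant of $E_\varepsilon(\cdot,M_\varepsilon)$ vanishes to order exactly $n_\alpha$, while the adjugate matrix does not vanish. Cramer's rule completes the proof.
\end{proof}

\end{document}
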